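\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{algo}[thm]{Algorithm}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\req}{\mathrm{req}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\tab}{\mathrm{tab}}

\title{Two-Way Alternating Automata, Full Elaboration\\ and the Cost of Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-way alternating finite automaton may reject by running forever, so it cannot be complemented by dualizing its transitions. The published bounds on the cost of complementing an $n$-state automaton are $\Omega(n\log n)$ and $O(n^6)$ states. We show that the cost is $(1+o(1))\,n\log_2 n$ when transitions are positive Boolean formulas, and that $O(n^2)$ states suffice when every state must be existential or universal. The method adapts \emph{full elaboration}, a technique from termination analysis: each input position is labelled with an ordering of its accepting configurations, and the labelling is the unique solution of local equations. The same labelling gives an unambiguous one-way automaton with $O(n!\,n^n)$ states. This is within a factor $O(e^n)$ of the known lower bound, whereas the previous upper bound was $2^{n^2-O(n)}$ already for nondeterministic two-way automata.
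\end{abstract}

\section{Introduction}

The subject of this paper is the size of two-way finite automata. Neither two-way motion nor alternation takes a finite automaton beyond the regular languages~\cite{LLS}, but both can make it much smaller. Such automata are the finite-state core of space-bounded computation, and questions about their size mirror questions about space complexity.

One of the most basic is the cost of \emph{complementation}. Given an automaton with $n$ states, how many states does an automaton of the same kind need in order to accept the complementary language? For an alternating automaton whose computations all terminate, nothing needs to be added: one exchanges conjunction with disjunction and acceptance with rejection. The difficulty is that a two-way automaton can loop. An infinite computation is rejecting both for the automaton and for its dual, and a finite control cannot detect it by counting steps. The following is known.
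\begin{itemize}
\item Deterministic two-way automata can be complemented with linearly many states~\cite{Sipser,GMP}.
\item Nondeterministic two-way automata require exponentially many, by a recent preprint~\cite{OAI}.
\item For two-way alternating automata, Geffert and Okhotin proved a lower bound of $\Omega(n\log n)$~\cite{GO}. The existence of a polynomial upper bound remained open until Geffert, Kapoutsis and Zakzok obtained $O(n^7)$ states~\cite{GKZ1}, which they later improved to $O(n^6)$~\cite{GKZ2}.
\end{itemize}

What is the true cost in the alternating case? Our first contribution determines it, including the leading constant, for automata whose transitions are positive Boolean formulas. It lies between
\[
\log_2 n! \qquad\text{and}\qquad n\log_2 n+\tfrac12 n\log_2\log_2 n+O(n)
\]
(Corollary~\ref{cor:cost}). For the more restricted automata of~\cite{GKZ1,GKZ2}, in which every state is existential or universal, we lower the upper bound from $O(n^6)$ to $O(n^2)$ (Theorem~\ref{thm:strict}).

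Our second contribution concerns unambiguous one-way automata. Petrov and Okhotin~\cite{PO} ask how many states they need to simulate an $n$-state two-way nondeterministic automaton. They prove a lower bound of $\Omega(n^{2n+2}/e^{2n})$, against the upper bound $2^{n^2-O(n)}$ given by determinization. We prove an upper bound of $O(n^{2n+1/2}/e^{n})$, and it holds for alternating automata as well (Theorem~\ref{thm:ufa}). For the latter we know of no earlier bound better than the doubly exponential cost of determinization.

\subsubsection*{Prior work}

Our lower bound is the argument of~\cite{GO}, arranged so as to yield the constant. The exact cost of turning two-way nondeterministic automata into one-way nondeterministic ones is due to Kapoutsis~\cite{Kap}. Tables with nested rows occur in the rank computation of~\cite{PO}. Li, Schewe and Vardi~\cite{LSV} use unique total preorders to disambiguate \emph{one-way} weak alternating automata on infinite words.

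Several standard ideas are used below. Complementing a least fixed point by ordering its stages goes back to Immerman's theorem on fixed-point logic~\cite{Imm}. Our local equations form a process network in the sense of Kahn~\cite{Kahn}. We represent its streams by constant-weight and dual-rail codes, as is done in asynchronous circuits~\cite{Ver}. The buffering in Section~\ref{sec:strict} is a two-level version of the oblivious simulation of Pippenger and Fischer~\cite{PF}.

\subsubsection*{The source of the method}

Ben-Amram~\cite{BA} studies programs whose transitions are order constraints between variables. His \emph{full elaboration} splits each program point according to a total ordering of its variables. The relation across a transition then takes the shape of a staircase, so there are $2^{O(n\log n)}$ possibilities instead of $2^{\Theta(n^2)}$. Chains of constraints that run backwards and forwards no longer need separate treatment. Moreover, the splitting is deterministic: each concrete state has exactly one elaborated counterpart.

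We do the same with input positions in place of program points, and configurations in place of variables. One ingredient has to be supplied, since configurations have no values to be sorted by. The height of a shortest accepting computation will not do. Comparing two such heights may amount to comparing the length of a prefix with that of a suffix, which no finite automaton can manage. We therefore construct an ordering that each position can compute, monotonically, from the orderings at its two neighbours.

\subsubsection*{What is being counted}

As in the work cited above, size means the number of states. All upper bounds are independent of the alphabet, and the lower bound uses an alphabet that grows with $n$. The formulas constructed in Section~\ref{sec:compl} are exponentially long. The construction of Section~\ref{sec:strict} takes polynomial time.

\section{Basic definitions and examples}

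This section defines the automata and describes acceptance by a system of equations.

\subsection{Two-way alternating automata: structure}

\begin{defi}[2AFA]
A \emph{two-way alternating finite automaton} (2AFA) $\mathcal A$ consists of a finite alphabet $\Sigma$, a finite set $Q$ of states, a set $Q_0\subseteq Q$ of initial states, and a transition function $\delta$. For $q\in Q$ and $a\in\Sigma\cup\{\lm,\rmk\}$, the value $\delta(q,a)$ is a positive Boolean formula over the variables $Q\times\{-1,0,+1\}$, in which \emph{true} and \emph{false} are allowed. Direction $-1$ does not occur on the left endmarker $\lm$, nor $+1$ on the right endmarker $\rmk$.

The automaton is \emph{strict} if its states are divided into existential and universal ones, and $\delta(q,a)$ is a disjunction of variables for existential $q$ and a conjunction of variables for universal $q$. The empty disjunction is false and the empty conjunction is true.
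\end{defi}

Final states are expressed by the formula \emph{true}; in a strict automaton this costs at most one extra state. A two-way nondeterministic automaton (2NFA) is a 2AFA whose formulas are all disjunctions or \emph{true}.

Throughout, $n=|Q|$, and $Q$ carries a fixed linear order.

\subsection{Semantics and acceptance}

For $P,X,T\subseteq Q$, let $F_a(P,X,T)$ be the set of states $q$ such that $\delta(q,a)$ holds when the true variables are exactly
\[
(P\times\{-1\})\cup(X\times\{0\})\cup(T\times\{+1\}).
\]
This set is monotone in all three arguments.

\begin{defi}[acceptance]
Given an input $a_1\dots a_\ell$, put $a_0=\lm$ and $a_{\ell+1}=\rmk$. Consider the equations
\begin{equation}\label{eq:main}
X_i=F_{a_i}(X_{i-1},X_i,X_{i+1})\qquad(0\le i\le \ell+1),
\end{equation}
where $X_{-1}=X_{\ell+2}=\emptyset$. Let $(W_i)$ be their least solution. The configuration $(q,i)$ is \emph{accepting} if $q\in W_i$. The input is \emph{accepted} if $W_0\cap Q_0\neq\emptyset$.
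\end{defi}

Equivalently, a configuration is accepting if it has a finite accepting computation tree. A \emph{pre-solution} satisfies the equations with $\supseteq$ in place of $=$. The least solution is contained in every pre-solution, and it is reached by iterating the right-hand sides from empty sets.

\begin{exa}\label{ex:run}
Take states $p<q$, with $p$ initial, and let
\begin{gather*}
\delta(p,\lm)=\delta(p,a)=(p,+1),\qquad \delta(q,a)=(q,+1),\\
\delta(p,b)=\delta(p,c)=(q,-1),\qquad \delta(q,b)=\mathit{true},\qquad \delta(q,c)=(p,-1).
\end{gather*}
All other formulas are \emph{false}. On both $ab$ and $ac$ the computation begins
\[
(p,0),\ (p,1),\ (p,2),\ (q,1),\ (q,2).
\]
On $ab$ it then accepts. On $ac$ it returns to $(p,1)$ and loops. The dual automaton has the same loop, so it rejects $ac$ too.
\end{exa}

\section{Suffixes, Responses and Transcripts}

Fix an automaton $\mathcal A$ and an input. We first describe what a suffix of the input contributes to the least solution, and then introduce the labels that will record this contribution.

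\subsection{The response of a suffix}

\begin{defi}[response]
Let $0\le i\le\ell+1$ and $P\subseteq Q$. The \emph{suffix system} for $i$ and $P$ consists of the equations~(\ref{eq:main}) for positions $i,\dots,\ell+1$, with $X_{i-1}$ fixed to $P$. The \emph{response} $g_i(P)$ is the component $X_i$ of its least solution. We also put $g_{\ell+2}(P)=\emptyset$.
\end{defi}

The next lemma is an instance of Beki\'c's principle for simultaneous fixed points.

\begin{lem}\label{lem:resp}
For $0\le i\le\ell+1$:
\begin{enumerate}
\item $g_i$ is monotone;
\item $g_i(P)$ is the least set $X$ such that $F_{a_i}(P,X,g_{i+1}(X))\subseteq X$;
\item $g_i(W_{i-1})=W_i$, where $W_{-1}=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $P\subseteq P'$, a solution for $P'$ is a pre-solution for $P$.

(2) Let $(X_i,X_{i+1},\dots)$ be the least solution for $i$ and $P$. Its tail solves the system for $i+1$ and $X_i$, so $g_{i+1}(X_i)\subseteq X_{i+1}$. Hence $X_i$ satisfies the inclusion. Conversely, suppose that $X$ satisfies it. Then $X$, followed by the least solution for $i+1$ and $X$, is a pre-solution for $i$ and $P$. Thus $X_i\subseteq X$.

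(3) Let $(X_i,X_{i+1},\dots)$ be the least solution for $i$ and $W_{i-1}$. Since $(W_i,W_{i+1},\dots)$ solves the same system, $X_i\subseteq W_i$. It follows that $(W_0,\dots,W_{i-1},X_i,X_{i+1},\dots)$ is a pre-solution of~(\ref{eq:main}), so $W_i\subseteq X_i$.
\end{proof}

\subsection{Transcripts}

There are doubly exponentially many monotone functions on subsets of $Q$. We shall need the values of $g_i$ only along one increasing chain of sets, which an ordering of states describes.

\begin{defi}[transcript]
A \emph{transcript} is a word over $Q\cup\{\#\}$ in which no state is repeated and the \emph{mark} $\#$ occurs at most $n+1$ times. For a transcript $\omega$:
\begin{itemize}
\item $\req_j(\omega)$ is the set of its first $j$ states, defined when it has at least $j$ states;
\item $\ans_j(\omega)$ is the set of states preceding its $(j+1)$st mark, defined when it has at least $j+1$ marks.
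\end{itemize}
We write $\omega\sqsubseteq\omega'$ if $\omega$ is a prefix of $\omega'$.
\end{defi}

A transcript has length at most $2n+1$. Under $\sqsubseteq$, the transcripts form a finite poset whose least element is the empty word $\varepsilon$.

Each transcript will be read in two ways. To the position on its right it is a list of \emph{requests}, which announces accepting configurations one at a time. To the position on its left it is a list of \emph{answers}, each closed by a mark.

\begin{defi}[answering]
Let $\lambda$ be a transcript with $k$ states. A transcript $\rho$ \emph{answers $\lambda$ with $g$} if, for $0\le j\le k$, the set $\ans_j(\rho)$ is defined and equals $g(\req_j(\lambda))$.
\end{defi}

\section{Fully Elaborated Inputs and Uniqueness}

In this section we replace~(\ref{eq:main}) by equations on transcripts. The new system has exactly one solution, and that solution states explicitly when the search for accepting configurations is over. Everything later in the paper rests on these two facts.

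\subsection{Elaboration}

\begin{algo}[the local rule]\label{alg:rule}
Given a letter or endmarker $a$ and transcripts $\lambda,\rho$, the transcript $\Phi_a(\lambda,\rho)$ is computed as follows. Start with $\omega=\varepsilon$ and repeat:
\begin{enumerate}
\item Let $j$ be the number of marks in $\omega$, let $X$ be the set of states in $\omega$, and let $t=|X|$.
\item If $\req_j(\lambda)$ or $\ans_t(\rho)$ is undefined, stop and return $\omega$.
\item Let $D=F_a(\req_j(\lambda),X,\ans_t(\rho))\setminus X$. If $D\neq\emptyset$, append its least element to $\omega$. Otherwise append $\#$.
\end{enumerate}
\end{algo}

No state is appended twice. If $\lambda$ has $k$ states, at most $k+1$ marks are appended. The algorithm therefore stops and returns a transcript.

Informally, a position takes one request at a time from its left. Each time it finds a new accepting configuration, it waits for the answer from its right. It writes a mark only when nothing more can be found.

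\begin{lem}\label{lem:mono}
If $\lambda\sqsubseteq\lambda'$ and $\rho\sqsubseteq\rho'$, then $\Phi_a(\lambda,\rho)\sqsubseteq\Phi_a(\lambda',\rho')$.
\end{lem}

\begin{proof}
Extending a transcript does not change a value $\req_j$ or $\ans_t$ that is already defined. So the two computations agree until the first one stops.
\end{proof}

\begin{defi}[full elaboration]
A \emph{full elaboration} of the input is a sequence of transcripts $\omega_0,\dots,\omega_{\ell+1}$ such that
\begin{equation}\label{eq:elab}
\omega_i=\Phi_{a_i}(\omega_{i-1},\omega_{i+1})\qquad(0\le i\le\ell+1),
\end{equation}
where $\omega_{-1}=\varepsilon$ and $\omega_{\ell+2}=\#^{n+1}$.
\end{defi}

\subsubsection*{Example~\ref{ex:run} (continued)}
The input $ab$ has the full elaboration
\[
\omega_0=p\#,\qquad \omega_1=qp\#\#,\qquad \omega_2=q\#p\#\#,\qquad \omega_3=\#\#\#.
\]
Here $\omega_2$ says that $(q,2)$ is accepting with no help from the left, that $(p,2)$ is found after the request $q$, and that the request $p$ brings nothing further. For $ac$, all four transcripts equal $\#$. Thus the looping computation has been replaced by a finite piece of evidence for rejection.

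\subsection{Uniqueness}

\begin{lem}\label{lem:key}
In any full elaboration, $\omega_i$ answers $\omega_{i-1}$ with $g_i$, for $0\le i\le\ell+2$. Moreover, if $i\le\ell+1$ and $\omega_{i-1}$ has $k$ states, then $\omega_i$ ends with its $(k+1)$st mark.
\end{lem}

\begin{proof}
We use downward induction on $i$. For $i=\ell+2$, all answers of $\#^{n+1}$ are defined and empty, as required.

Let $i\le\ell+1$, and follow the computation of $\omega_i=\Phi_{a_i}(\omega_{i-1},\omega_{i+1})$. The current word is always a prefix of $\omega_i$, so $X=\req_t(\omega_i)$. By the induction hypothesis, $\ans_t(\omega_{i+1})$ is defined, and
\begin{equation}\label{eq:ans}
\ans_t(\omega_{i+1})=g_{i+1}(X).
\end{equation}
The computation can therefore stop only for lack of a request. This happens immediately after the $(k+1)$st mark.

For $0\le j\le k$, put $P_j=\req_j(\omega_{i-1})$ and $G_j=g_i(P_j)$. We claim that $X\subseteq G_j$ whenever the current word has $j$ marks. This holds at the start. It is preserved when a mark is appended, since $G_j\subseteq G_{j+1}$ for $j<k$. When a state is appended, that state belongs to
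\[
F_{a_i}(P_j,X,g_{i+1}(X))\subseteq F_{a_i}(P_j,G_j,g_{i+1}(G_j))\subseteq G_j,
\]
by~(\ref{eq:ans}), monotonicity and Lemma~\ref{lem:resp}(2). This proves the claim.

When the $(j+1)$st mark is appended, $D$ is empty. That is, $F_{a_i}(P_j,X,g_{i+1}(X))\subseteq X$, and Lemma~\ref{lem:resp}(2) gives $G_j\subseteq X$. Hence $\ans_j(\omega_i)=G_j$.
\end{proof}

\begin{thm}\label{thm:unique}
Every input has exactly one full elaboration. It is reached by iterating the right-hand sides of~(\ref{eq:elab}) from empty transcripts. The states occurring in $\omega_i$ are precisely those of $W_i$, and $\omega_0$ has a single mark, at its end.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mono}, the iteration is an increasing sequence in a finite poset. It therefore reaches a full elaboration.

Now consider any full elaboration. By~(\ref{eq:ans}), each reference to $\omega_{i+1}$ in the computation of $\omega_i$ can be replaced by an evaluation of $g_{i+1}$. So $\omega_i$ is determined by the input and $\omega_{i-1}$. Since $\omega_{-1}$ is fixed, the elaboration is unique.

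By Lemma~\ref{lem:key}, the set of states in $\omega_i$ is the image under $g_i$ of the set of states in $\omega_{i-1}$. Lemma~\ref{lem:resp}(3) and induction on $i$ show that it is $W_i$. The last assertion is Lemma~\ref{lem:key} with $k=0$.
\end{proof}

\section{Constructing the Complement}\label{sec:compl}

The mark in $\omega_0$ appears after finitely many iterations, whether or not the input is accepted. To complement $\mathcal A$, it suffices to build an automaton whose least solution spells out the full elaboration. The first subsection represents transcripts by sets of states, the second gives the construction, and the third shows that its size is asymptotically optimal.

\subsection{Transcripts as sets}

\begin{defi}[encoding]
An \emph{encoding} over a finite set $C$ is a map $E$ from transcripts to subsets of $C$ such that $E(\varepsilon)=\emptyset$, and
\[
E(\omega)\subseteq E(\omega')\iff\omega\sqsubseteq\omega'.
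\]
\end{defi}

Let $\kappa$ be the least integer with $\binom{\kappa}{\lfloor\kappa/2\rfloor}\ge n$. By Stirling's formula,
\[
\kappa\le\log_2 n+\tfrac12\log_2\log_2 n+O(1).
\]

\begin{lem}\label{lem:enc}
There is an encoding over a set of size $n\kappa+4n+2$.
\end{lem}

\begin{proof}
Assign to the states $q$ distinct sets $c(q)\subseteq\{1,\dots,\kappa\}$, all of size $\lfloor\kappa/2\rfloor$. Let $C$ be the disjoint union of
\[
\{1,\dots,2n+1\}\times\{\mathit{state},\mathit{mark}\}\quad\text{and}\quad\{1,\dots,n\}\times\{1,\dots,\kappa\}.
\]
For each place $r$ of $\omega$, put into $E(\omega)$ the pair consisting of $r$ and the kind of symbol found there. If the $t$th state of $\omega$ is $q$, put in $\{t\}\times c(q)$ as well.

Clearly $\omega\sqsubseteq\omega'$ implies $E(\omega)\subseteq E(\omega')$. Conversely, suppose that $E(\omega)\subseteq E(\omega')$. Then $\omega'$ is at least as long as $\omega$, and it has the same kind of symbol at every place of $\omega$. Corresponding states are equal, because no set $c(q)$ contains another.
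\end{proof}

\begin{lem}\label{lem:sim}
Let $E$ be an encoding over $C$. Let $\Delta_a$ be monotone maps from pairs of subsets of $C$ to subsets of $C$, such that for all transcripts $\lambda,\rho$,
\[
\Delta_a(E(\lambda),E(\rho))=E(\Phi_a(\lambda,\rho)).
\]
Consider the equations $V_i=\Delta_{a_i}(V_{i-1},V_{i+1})$ for $0\le i\le\ell+1$, with $V_{-1}=\emptyset$ and $V_{\ell+2}=E(\#^{n+1})$. Their least solution is $V_i=E(\omega_i)$, where $(\omega_i)$ is the full elaboration.
\end{lem}

\begin{proof}
By induction, each stage of the iteration from empty sets is the encoding of the same stage of the iteration in Theorem~\ref{thm:unique}.
\end{proof}

\subsection{The complementing automaton}

\begin{thm}\label{thm:upper}
The complement of the language of an $n$-state 2AFA is accepted by a 2AFA with $n\kappa+4n+3$ states, one of which is initial.
\end{thm}

\begin{proof}
Take $E$ and $C$ from Lemma~\ref{lem:enc}. The new automaton $\mathcal B$ has the states $C\cup\{s_0\}$, where $s_0$ is initial. For $s\in C$, define
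\[
\delta_{\mathcal B}(s,a)=\bigvee_{\lambda,\rho\,:\ s\in E(\Phi_a(\lambda,\rho))}\Bigl(\ \bigwedge_{x\in E(\lambda)}(x,-1)\ \wedge\bigwedge_{y\in E(\rho)}(y,+1)\Bigr).
\]
On $\lm$, replace every variable $(x,-1)$ by \emph{false}. On $\rmk$, replace $(y,+1)$ by \emph{true} if $y\in E(\#^{n+1})$, and by \emph{false} otherwise.

Before these replacements, the formulas for $a$ define a monotone map $\Delta_a$. Since $E$ is an encoding, we have
\[
\Delta_a(E(\lambda),E(\rho))=\bigcup_{\lambda'\sqsubseteq\lambda,\ \rho'\sqsubseteq\rho}E(\Phi_a(\lambda',\rho'))=E(\Phi_a(\lambda,\rho)),
\]
where the second equality uses Lemma~\ref{lem:mono}. The replacements supply the boundary values of Lemma~\ref{lem:sim}. Consequently, for $s\in C$, the configuration $(s,i)$ of $\mathcal B$ is accepting if and only if $s\in E(\omega_i)$.

Call $\rho$ \emph{refuting} if $\Phi_{\lm}(\varepsilon,\rho)$ contains a mark and no state of $Q_0$. Let
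\[
\delta_{\mathcal B}(s_0,\lm)=\bigvee_{\rho\text{ refuting}}\ \bigwedge_{y\in E(\rho)}(y,+1),
\]
and let the other formulas of $s_0$ be \emph{false}. Then $\mathcal B$ accepts if and only if some prefix $\rho$ of $\omega_1$ is refuting.

For such a prefix, $\Phi_{\lm}(\varepsilon,\rho)$ is a prefix of $\omega_0$ that contains a mark. It is therefore all of $\omega_0$, and Theorem~\ref{thm:unique} gives $W_0\cap Q_0=\emptyset$. Conversely, if $W_0\cap Q_0=\emptyset$, then $\omega_1$ itself is refuting.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm:lower}
For every $n$ there is a strict $n$-state 2AFA, with universal states only, such that every 2AFA for the complement of its language has at least $\log_2 n!$ states.
\end{thm}

\begin{proof}
Let $Q=\{1,\dots,n\}$, with $1$ initial. For permutations $\pi,\sigma$ of $Q$, consider the relation
\[
R=\{(p,q)\mid\pi(p)\le\sigma(q)\}.
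\]
Its row sizes determine $\pi$ and its column sizes determine $\sigma$, so there are $(n!)^2$ such relations. Introduce two letters $x_R,y_R$ for each of them, and put
\begin{gather*}
\delta(p,\lm)=\bigwedge_{q\in Q}(q,+1),\qquad \delta(p,\rmk)=\mathit{true},\\
\delta(p,x_R)=\bigwedge_{q:\,(p,q)\in R}(q,+1),\qquad \delta(q,y_R)=\bigwedge_{p:\,(p,q)\notin R}(p,-1).
\end{gather*}

On the input $x_Ry_R$, give $(p,1)$ the number $2\pi(p)$ and $(q,2)$ the number $2\sigma(q)+1$. Every move between positions $1$ and $2$ increases this number. All computations are thus finite, and the input is accepted. On the other hand, if $(p,q)\in R\setminus R'$, then on $x_Ry_{R'}$ each of $(p,1)$ and $(q,2)$ requires the other. Neither is accepting, so that input is rejected.

Suppose that an $m$-state automaton $\mathcal B$ accepts the complement, and that $4^m<(n!)^2$. Let $(V^R_0,V^R_1,V^R_2,V^R_3)$ be its least solution on $x_Ry_R$. The set $V_0^R$ contains no initial state of $\mathcal B$. By counting, there are distinct $R,R'$ with $V_1^R=V_1^{R'}$ and $V_2^R=V_2^{R'}$, and we may assume that $R\not\subseteq R'$.

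Now $(V_0^R,V_1^R,V_2^{R'},V_3^{R'})$ solves the equations of $\mathcal B$ on $x_Ry_{R'}$. So $\mathcal B$ rejects that input. But the input lies in the complement, a contradiction.
\end{proof}

\noindent Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the main result.

\begin{cor}\label{cor:cost}
The worst-case number of states needed to complement an $n$-state 2AFA is at least $\log_2 n!$ and at most $n\log_2n+\frac12n\log_2\log_2n+O(n)$. In particular, it is $(1+o(1))\,n\log_2n$.
\end{cor}

\section{Complementing Strict Automata}\label{sec:strict}

In a strict automaton, the work done inside a transition formula has to be paid for in states. We therefore need a small monotone circuit for the local rule. In this section $\mathcal A$ is strict, all gates have unbounded fan-in, and the size of a circuit is its number of gates.

We also change the encoding. Write each symbol of $Q\cup\{\#\}$ with $b=\lceil\log_2(n+1)\rceil$ bits. Represent a bit by two wires, or \emph{rails}: one is on when the bit is $0$, and the other when it is $1$. Let $E'(\omega)$ provide $2b$ rails for each of the $2n+1$ places, with all rails off beyond the end of $\omega$. This is an encoding over a set of size $O(n\log n)$.

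\begin{lem}\label{lem:circuit}
For every $a$ there is an acyclic circuit of $O(n^2)$ gates, all conjunctions or disjunctions, that maps $(E'(\lambda),E'(\rho))$ to $E'(\Phi_a(\lambda,\rho))$. An additional output is on if and only if $\Phi_a(\lambda,\rho)$ has a mark and no state of $Q_0$ precedes its first mark.
\end{lem}

\begin{proof}
\emph{A sequential machine.} We carry out Algorithm~\ref{alg:rule} one symbol at a time. The machine holds three sets $P,X,T$, initially empty, and a pointer into each of $\lambda$, $\rho$ and the output. A pointer advances by one after each read or write through it. There are three modes, and the first is the initial one.
\begin{itemize}
\item \textsc{Right}: read a symbol of $\rho$. If it is a state, add it to $T$. If it is a mark, switch to \textsc{Write}.
\item \textsc{Write}: compute $D=F_a(P,X,T)\setminus X$. If $D\neq\emptyset$, write its least element, add that element to $X$, and switch to \textsc{Right}. Otherwise write $\#$ and switch to \textsc{Left}.
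\item \textsc{Left}: read a symbol of $\lambda$. If it is a mark, ignore it. If it is a state, add it to $P$ and switch to \textsc{Write}.
\end{itemize}
The machine halts when the symbol to be read is missing. Whenever it enters \textsc{Write}, having written $j$ marks and $t$ states, we have $P=\req_j(\lambda)$ and $T=\ans_t(\rho)$. Its output is therefore $\Phi_a(\lambda,\rho)$. It performs at most $3(2n+1)$ steps.

\emph{One layer per step.} Represent the sets by characteristic vectors, and each pointer and the mode by one bit per possible value. This takes $O(n)$ bits. In mode \textsc{Write}, regard a fixed dummy symbol as being read.

Given the configuration and the symbol read, $O(n)$ gates $\wedge,\vee,\neg$ compute the next configuration and the symbol written. Indeed, since $\mathcal A$ is strict, each bit of $F_a(P,X,T)$ takes one gate. Decoding a symbol, selecting the least element of $D$ and encoding it take $O(n)$ gates, as do the updates. Putting every bit on two rails and applying De Morgan's laws removes the negations and doubles the size.

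Use one such layer for each step $r$. Add a wire $e_r$, where $e_0$ is on, and $e_r$ is the conjunction of $e_{r-1}$ with the disjunction of the two rails of the first bit read in step $r$. Suppose that each layer, given a correct configuration, is fed the rails of the place it points to. Then induction on $r$ shows that $e_r$ is on exactly when step $r$ is performed, and that in this case layer $r$ is correct. The layers have total size $O(n^2)$.

\emph{Reading and writing.} It remains to connect the layers to the places. Let $s=\lceil\sqrt n\,\rceil$, and divide the steps into $O(\sqrt n)$ groups of $s$ consecutive steps. Fix one of the three pointers, and number places from $0$. For a group $G$, let $h_G$ be the integer part of the pointer's value at the start of $G$, divided by $s$. Before a step $r\in G$, the pointer equals $sh_G+d_r$ for some $0\le d_r<2s$. The wires $[h_G=h]$ and $[d_r=d]$ are obtained from the pointer wires with $O(n)$ gates per step.

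To read, fix one of the $2b$ rails, and let $y_z$ be its value at place $z$, taken to be off when $z$ is out of range. Set
\[
Y_{G,d}=\bigvee_h\bigl([h_G=h]\wedge y_{sh+d}\bigr),\qquad
y^{(r)}=\bigvee_d\bigl([d_r=d]\wedge Y_{G,d}\bigr)\quad(r\in G).
\]
Then $y^{(r)}$ is the rail under the pointer. The mode wires select among the symbol from $\lambda$, the symbol from $\rho$ and the dummy.

To write, let $u_r$ be the conjunction of $e_r$, the wire saying that step $r$ is in mode \textsc{Write}, and the chosen rail of the symbol written in that step. The output rail at place $z$ is
\[
\bigvee_{G}\ \bigvee_{sh+d=z}\bigl([h_G=h]\wedge Z_{G,d}\bigr),\qquad\text{where}\quad Z_{G,d}=\bigvee_{r\in G}\bigl([d_r=d]\wedge u_r\bigr).
\]
Steps that are not performed contribute nothing, because $u_r$ is off for them.

Each of $G$, $h$ and $d$ takes $O(\sqrt n)$ values, and $r$ takes $O(n)$ values. Reading and writing thus cost $O(n^{3/2})$ gates per rail, and $O(n^{3/2}\log n)$ altogether. Layer $r$ depends only on the inputs and on earlier layers, so the circuit is acyclic.

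Finally, the additional output says that for some $r$ the wire $e_r$ is on, and after step $r$ the mode is \textsc{Left} and $X\cap Q_0=\emptyset$. This takes $O(n)$ more gates.
\end{proof}

\begin{thm}\label{thm:strict}
The complement of the language of a strict $n$-state 2AFA is accepted by a strict 2AFA with $O(n^2)$ states.
\end{thm}

\begin{proof}
Number the gates of each circuit from Lemma~\ref{lem:circuit}. For each number, create one existential and one universal state. On the letter $a$, a gate is represented by whichever of the two matches its type. Also create an existential state for each rail of $E'$, and an existential initial state. Finally, create two states whose formulas are always \emph{true} and always \emph{false}, respectively.

A gate refers to other gates by stationary moves. It refers to a rail of $\lambda$ or $\rho$ by moving left or right, respectively, into the state for that rail. At the endmarkers, the missing neighbour is replaced by the constants $E'(\varepsilon)$ or $E'(\#^{n+1})$. The state for a rail makes a stationary move to the corresponding output gate. On $\lm$, the initial state makes a stationary move to the additional output. Unused formulas are empty.

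Since the circuits are acyclic, the gate states can be eliminated from the equations by substitution. What remains for the rail states is the system of Lemma~\ref{lem:sim}, so at position $i$ they spell out $E'(\omega_i)$. By Theorem~\ref{thm:unique}, the additional output at position $0$ is on if and only if $W_0\cap Q_0=\emptyset$.
\end{proof}

\subsubsection*{Remark.}
Stationary moves are inessential. Each can be replaced by a step to a neighbouring position and a step back, which multiplies the number of states by at most three.

\section{An Unambiguous One-Way Automaton}

So far we have used the fact that the full elaboration is a least solution. We now use the fact that it is the only one. An \emph{unambiguous finite automaton} (UFA) is a one-way nondeterministic automaton, possibly with several initial states, that has at most one accepting run on each word.

\begin{defi}[table]
Let $\lambda$ be a transcript whose states are $p_1,\dots,p_k$, in this order, and let $\rho$ be a transcript with exactly $k+1$ marks. Their \emph{table} is
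\[
\tab(\lambda,\rho)=\bigl(p_1,\dots,p_k;\ \ans_0(\rho),\dots,\ans_k(\rho)\bigr).
\]
\end{defi}

The answers in a table are nested. A table is thus a staircase relation between ordered requests and their consequences, the counterpart of a downward-closed graph in~\cite{BA}.

\begin{thm}\label{thm:ufa}
Every $n$-state 2AFA has an equivalent UFA with at most $e^3\,n!\,n^n$ states.
\end{thm}

\begin{proof}
The states of the UFA are the tables. The following clauses range over all transcripts for which the tables mentioned are defined.
\begin{itemize}
\item $\tab(\omega,\rho)$ is initial if $\omega=\Phi_{\lm}(\varepsilon,\rho)$ and $\omega$ contains a state of $Q_0$.
\item There is an $a$-transition from $\tab(\lambda,\omega)$ to $\tab(\omega,\rho)$ if $\omega=\Phi_a(\lambda,\rho)$.
\item $\tab(\lambda,\omega)$ is final if $\omega=\Phi_{\rmk}(\lambda,\#^{n+1})$.
\end{itemize}

Suppose that $\mathcal A$ accepts the input, and let $(\omega_i)$ be its full elaboration. By Lemma~\ref{lem:key}, the tables $\tab(\omega_{i-1},\omega_i)$, for $1\le i\le\ell+1$, are defined. They form an accepting run.

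Conversely, let $\tau_1,\dots,\tau_{\ell+1}$ be an accepting run. For each position $i$, choose transcripts $\lambda_i,\omega_i,\rho_i$ that witness the clause used there, with $\lambda_0=\varepsilon$ and $\rho_{\ell+1}=\#^{n+1}$. Then
\[
\tab(\omega_{i-1},\rho_{i-1})=\tau_i=\tab(\lambda_i,\omega_i)\qquad(1\le i\le\ell+1).
\]
So $\lambda_i$ has the same sequence of states as $\omega_{i-1}$, and $\rho_{i-1}$ has the same sequence of answers as $\omega_i$. Algorithm~\ref{alg:rule} consults nothing else about its arguments. Hence the $\omega_i$ satisfy~(\ref{eq:elab}), and $\tau_i=\tab(\omega_{i-1},\omega_i)$. By Theorem~\ref{thm:unique}, this determines the run. Since $\omega_0$ contains a state of $Q_0$, the automaton $\mathcal A$ accepts.

It remains to count the tables. For a given $k$ there are $n!/(n-k)!$ sequences of requests. There are at most $(k+2)^n$ sequences of answers, since it is enough to specify for each state the first answer that contains it, if any. The total is at most
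\[
(n+2)^n\sum_{k=0}^n\frac{n!}{(n-k)!}\le e\,n!\,(n+2)^n\le e^3\,n!\,n^n.\qedhere
\]
\end{proof}

Petrov and Okhotin~\cite{PO} exhibit $n$-state 2NFAs for which every equivalent UFA has $\Omega(n^{2n+2}/e^{2n})$ states. Since $n!\,n^n=O(n^{2n+1/2}/e^n)$, we obtain the following.

\begin{cor}
The worst-case cost of converting an $n$-state 2NFA to a UFA is $n^{2n}\,2^{-\Theta(n)}$. The same holds for 2AFAs.
\end{cor}

\section{Words Versus Trees}

We have worked with words for simplicity, but the complementation bound does not depend on this. An \emph{alternating tree-walking automaton} runs on a finite ranked tree. The label of a node tells it the number of children of the node, and which child of its parent the node is, if it has a parent. Its formulas refer to the parent, the node itself and the children. Acceptance at the root is again defined by the least solution.

\begin{thm}
An $n$-state alternating tree-walking automaton can be complemented with $n\kappa+4n+3$ states, whatever the ranks of the letters.
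\end{thm}

\begin{proof}
A node with $r$ children has a function $F_a(P,X,T_1,\dots,T_r)$, and responses are defined for subtrees. In Lemma~\ref{lem:resp}(2), the single argument $g_{i+1}(X)$ becomes the tuple of the children's responses to $X$. The proof is unchanged, because the subtrees of the children interact only through their parent.

The local rule becomes $\Phi_a(\lambda,\rho_1,\dots,\rho_r)$. It uses $\ans_t(\rho_1),\dots,\ans_t(\rho_r)$, and stops if any of them is undefined. All children read the same requests, so each node still carries a single transcript. The root takes $\lambda=\varepsilon$. Lemma~\ref{lem:key} now follows by induction from the leaves, and Theorem~\ref{thm:unique} by induction from the root. In the formulas of Theorem~\ref{thm:upper}, the conjunction over $E(\rho)$ is replaced by one such conjunction for each child. The set of states stays the same.
\end{proof}

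\section{Conclusion and Research Questions}

We labelled each input position with an ordering of its accepting configurations, in such a way that the labels are the unique solution of monotone local equations. Monotonicity allows an alternating automaton to compute the labels, which gives complementation at the asymptotically optimal cost $(1+o(1))\,n\log_2n$. Uniqueness allows a one-way automaton to guess them without ambiguity.

Some gaps remain. For strict automata, the cost of complementation lies between $\log_2 n!$ and $O(n^2)$. Our construction tests $\Theta(n)$ times at each position whether a new configuration is available, and spends $\Theta(n)$ gates on each test. We do not know whether this work can be shared.

For general 2AFAs, it is unclear whether the term $\frac12n\log_2\log_2n$ is necessary; it comes entirely from the constant-weight code. For conversion to a UFA, the two bounds are still a factor $O(e^n)$ apart, so the exact function asked for in~\cite{PO} is not determined.

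Finally, the proof of uniqueness starts from the right endmarker. It would be interesting to find a comparable elaboration for two-way B\"uchi and parity automata on infinite words, where there is no such starting point.

\end{document}
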